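\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremCO}{Theorem CO}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[$\lambda$-surfaces in $\mathbb R^3$]
{A local proof of the Cheng--Wei theorem on $\lambda$-surfaces in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng and Wei that a complete
$\lambda$-surface in $\mathbb R^3$ whose second fundamental form has constant
norm is a plane, a round cylinder or a round sphere. The proof takes place on
one arc of a line of curvature, so the classification holds without
completeness.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By Huisken's monotonicity formula \cite{H}, type I singularities of the mean
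curvature flow are described by solutions which shrink homothetically. Such a
solution is generated by a \emph{self-shrinker}, that is, a hypersurface
$X:M\to\mathbb R^{n+1}$ with
\[
\langle X,N\rangle+H=0,
\]
where $N$ is a unit normal and $H$ is the sum of the principal curvatures.
The closed self-shrinking curves were determined by Abresch and Langer
\cite{AL}, and the complete embedded mean convex self-shrinkers of polynomial
volume growth by Huisken and by Colding and Minicozzi (see \cite{H,CM}).

\vskip2mm\noindent
Another natural condition is that the squared norm $S$ of the second
fundamental form be constant. For complete surfaces in $\mathbb R^3$ of
polynomial volume growth, this case was settled by Ding and Xin \cite{DX}, and
Guang \cite{G1} later gave a simpler argument. Cheng and Ogata \cite{CO}
removed the growth condition by means of the generalized maximum principle of
Cheng and Peng \cite{CP}.

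\begin{theoremCO}
The only complete self-shrinkers in $\mathbb R^3$ with constant $S$ are
$\mathbb R^2$, $S^1(1)\times\mathbb R$ and $S^2(\sqrt2)$.
\end{theoremCO}

\noindent
The corresponding result in $\mathbb R^4$ is the subject of recent preprints of
Guan and Zhao \cite{GZ} and of Fu and Yang \cite{FY}.

\vskip2mm\noindent
Self-shrinkers are the critical points of the Gaussian area. A weighted volume
constraint leads to the more general equation
\begin{equation}\label{eq:def}
\langle X,N\rangle+H=\lambda
\end{equation}
with a constant $\lambda$; see Cheng and Wei \cite{CW1} and McGonagle and Ross
\cite{MR}. Following \cite{CW1}, its solutions are called
\emph{$\lambda$-hypersurfaces}, or \emph{$\lambda$-surfaces} when $n=2$.

\begin{remark}\label{rem:sign}
Reversing $N$ changes the sign of $\lambda$. Throughout, spheres and cylinders
carry the inner normal, which is the choice that gives the radii listed in
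\cite{CW2}. For the outer normal, replace $\lambda$ by $-\lambda$ in
Theorem \ref{thm:main}.
\end{remark}

\noindent
Guang \cite{G2} showed that a closed embedded $\lambda$-surface with
$\lambda\ge0$ and constant $S$ is a round sphere, and asked whether closedness
and the sign condition can be dropped. Cheng and Wei \cite{CW2} answered this
by classifying all complete $\lambda$-surfaces with constant $S$. For
$\lambda=0$ they quote Theorem CO. For $\lambda\ne0$ they apply the generalized
maximum principle of \cite{COW} to $H^2$ and to $-H^2$, and they study the
zeros of $H$ separately. This requires a Bochner formula for the covariant
derivative of the second fundamental form, and a case-by-case solution of
polynomial systems in its first and second derivatives.

\vskip2mm\noindent
In this paper we prove their theorem by a local argument which uses none of
these tools and treats all values of $\lambda$ at once.

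\begin{theorem}\label{thm:main}
Let $X:M^2\to\mathbb R^3$ be a connected $\lambda$-surface with constant $S$.
Then, up to an orthogonal transformation, $X(M)$ is an open subset of one of
\begin{enumerate}
\item the plane $\mathbb R^2\times\{\lambda\}$, with $S=0$;
\item $S^1\bigl(\frac{-\lambda+\sqrt{\lambda^2+4}}{2}\bigr)\times\mathbb R$,
with $S=\frac{2+\lambda^2+\lambda\sqrt{\lambda^2+4}}{2}$;
\item $S^2\bigl(\frac{-\lambda+\sqrt{\lambda^2+8}}{2}\bigr)$,
with $S=\frac{4+\lambda^2+\lambda\sqrt{\lambda^2+8}}{4}$.
\end{enumerate}
If $M$ is complete, then $X(M)$ is the whole plane, cylinder or sphere, and
$X$ is a Riemannian covering of it.
\end{theorem}

\noindent
The complete case is \cite[Theorem 1.1]{CW2}, and it contains Theorem CO.
The idea of the proof is as follows. Write the principal curvatures as
$\sqrt S\cos\theta$ and $\sqrt S\sin\theta$. If $H$ is not constant, then
$\theta$ is a parameter on some arc of a line of curvature. The Codazzi
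equation and Simons' identity show that, on this arc, $|X|^2$ is a function of
$\theta$ which extends meromorphically to $\mathbb C$. But \eqref{eq:def}
forces its derivative to be $2\cot\theta-2$, which has a nonzero residue.

\vskip2mm\noindent
The ingredients have well-known sources. Lemma \ref{lem:basic} below is the
identity of Simons \cite{Si} in the form given in \cite{CW1}. Integrating the
Codazzi equations along lines of curvature is a classical device for
Weingarten surfaces. Formula \eqref{eq:cot} is an analogue of the first
integral $\kappa=Ce^{|X|^2/2}$ for the curvature of a self-shrinking curve
\cite{AL}.

\section{Preliminaries}

\noindent
Let $X:M^2\to\mathbb R^3$ be a smooth immersion of a connected surface with
unit normal $N$. Take a local orthonormal tangent frame $e_1,e_2$ with dual
coframe $\omega_1,\omega_2$ and connection forms $\omega_{ij}=-\omega_{ji}$.
All indices run over $1,2$. The second fundamental form $h_{ij}$ is given by
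\begin{equation}\label{eq:frame}
\begin{gathered}
dX=\sum_i\omega_ie_i,\qquad dN=-\sum_{i,j}h_{ij}\omega_je_i,\\
de_i=\sum_j\omega_{ij}e_j+\sum_jh_{ij}\omega_jN.
\end{gathered}
\end{equation}
We denote its eigenvalues by $\kappa_1,\kappa_2$ and put
\[
H=\kappa_1+\kappa_2,\qquad S=\kappa_1^2+\kappa_2^2,\qquad
f_3=\kappa_1^3+\kappa_2^3.
\]
Covariant derivatives of a function $f$ are written $f_{,i}$, $f_{,ij}$, and
those of $h_{ij}$ are written $h_{ijk}$, $h_{ijkl}$. Thus
\[
\sum_kh_{ijk}\omega_k=dh_{ij}+\sum_kh_{kj}\omega_{ki}+\sum_kh_{ik}\omega_{kj},
\]
and $h_{ijk}$ is totally symmetric by the Codazzi equations. At a point where
$h_{ij}=\kappa_i\delta_{ij}$, the Ricci identity and the Gauss equation give
\begin{equation}\label{eq:ricci}
h_{1122}-h_{2211}=\kappa_1\kappa_2(\kappa_1-\kappa_2).
\end{equation}
Near a point where $\kappa_1\ne\kappa_2$ there is a smooth \emph{principal
frame}, in which $h_{ij}=\kappa_i\delta_{ij}$ identically. In such a frame the
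definition of $h_{ijk}$ reads
\begin{equation}\label{eq:principal}
h_{iik}=e_k(\kappa_i),\qquad h_{12k}=(\kappa_1-\kappa_2)\,\omega_{12}(e_k).
\end{equation}

\vskip2mm\noindent
Now let $X$ be a $\lambda$-surface and put $x_i=\langle X,e_i\rangle$, so that
\begin{equation}\label{eq:X}
X=x_1e_1+x_2e_2+(\lambda-H)N.
\end{equation}
Differentiating $x_i$ and \eqref{eq:def} with the help of \eqref{eq:frame}, we
find
\begin{gather}
dx_i=\omega_i+\sum_jx_j\omega_{ij}+(\lambda-H)\sum_jh_{ij}\omega_j,
\label{eq:dx}\\
H_{,i}=\sum_kh_{ik}x_k.\label{eq:dH}
\end{gather}

\begin{lemma}\label{lem:basic}
On a $\lambda$-surface with constant $S$,
\[
\sum_{i,j,k}h_{ijk}^2=S(S-1)-\lambda f_3.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dx}, the covariant derivative of \eqref{eq:dH} is
\[
H_{,ij}=\sum_kh_{ijk}x_k+h_{ij}+(\lambda-H)\sum_kh_{ik}h_{kj}.
\]
Diagonalize $h_{ij}$ at a given point and contract this formula with $h_{ij}$.
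Since $\sum_{i,j}h_{ij}h_{ijk}=\frac12S_{,k}=0$, we get
$\kappa_1H_{,11}+\kappa_2H_{,22}=S+(\lambda-H)f_3$. Hence, by
\eqref{eq:ricci},
\begin{align*}
0=\tfrac12\Delta S
&=\sum_{i,j,k}h_{ijk}^2+\kappa_1H_{,11}+\kappa_2H_{,22}
  +(\kappa_1-\kappa_2)(h_{1122}-h_{2211})\\
&=\sum_{i,j,k}h_{ijk}^2+S+(\lambda-H)f_3
  +\kappa_1\kappa_2(\kappa_1-\kappa_2)^2.
\end{align*}
The last term equals $Hf_3-S^2$, and the lemma follows.
\end{proof}

\section{Proofs of the main results}

\begin{theorem}\label{thm:H}
A connected $\lambda$-surface $X:M^2\to\mathbb R^3$ with constant $S$ has
constant mean curvature.
\end{theorem}

\begin{proof}
Suppose not. On the nonempty open set $\{\nabla H\ne0\}$ the function $H$ takes
infinitely many values, so this set contains a point $p$ at which
$(\kappa_1-\kappa_2)^2=2S-H^2\ne0$. In particular $S>0$. We work in a small
neighborhood of $p$, with a principal frame numbered so that $H_{,2}\ne0$.
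There we can write
\[
\kappa_1=\sqrt S\cos\theta,\qquad \kappa_2=\sqrt S\sin\theta,\qquad
D:=\kappa_1-\kappa_2\ne0
\]
with a smooth function $\theta$. Then
\[
d\kappa_1=-\kappa_2\,d\theta,\quad d\kappa_2=\kappa_1\,d\theta,\quad
dH=D\,d\theta,\quad dD=-H\,d\theta,
\]
and \eqref{eq:dH} and \eqref{eq:principal} become
\begin{equation}\label{eq:theta}
\theta_{,i}=\frac{\kappa_ix_i}{D},\qquad
h_{11i}=-\kappa_2\theta_{,i},\qquad h_{22i}=\kappa_1\theta_{,i}.
\end{equation}
Since $H_{,2}=\kappa_2x_2\neq0$, none of $\kappa_2$, $x_2$, $\theta_{,2}$
vanishes. Inserting \eqref{eq:theta} in
$\sum h_{ijk}^2=h_{111}^2+3h_{221}^2+3h_{112}^2+h_{222}^2$, we obtain from
Lemma \ref{lem:basic}
\begin{equation}\label{eq:constraint}
(3\kappa_1^2+\kappa_2^2)\kappa_1^2x_1^2+(\kappa_1^2+3\kappa_2^2)\kappa_2^2x_2^2
=D^2\bigl(S(S-1)-\lambda f_3\bigr).
\end{equation}

Let $\gamma$ be a short integral curve of $e_2$ through $p$. As
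$\theta_{,2}\ne0$, we may parametrize $\gamma$ by $\theta$, which ranges over
an open interval $I$. From $e_2(|X|^2)=2x_2$ and \eqref{eq:theta} we get, along
$\gamma$,
\begin{equation}\label{eq:cot}
\frac{d|X|^2}{d\theta}=\frac{2x_2}{\theta_{,2}}=\frac{2D}{\kappa_2}
=2\cot\theta-2.
\end{equation}
Next, \eqref{eq:dx} gives $e_2(x_1)=x_2\,\omega_{12}(e_2)$, while
\eqref{eq:principal} and the Codazzi equation give
$D\,\omega_{12}(e_2)=h_{122}=h_{221}=\kappa_1\theta_{,1}$. Hence, along
$\gamma$,
\begin{equation}\label{eq:ode}
\frac{dx_1}{d\theta}=\frac{x_2\kappa_1\theta_{,1}}{D\,\theta_{,2}}
=\frac{\kappa_1^2}{\kappa_2D}\,x_1.
\end{equation}
The function $e^\theta\kappa_2^2/D$ has no zeros on $I$, and its logarithmic
derivative is
\[
1+\frac{2\kappa_1}{\kappa_2}+\frac HD
=\frac{2\kappa_1}{\kappa_2}+\frac{2\kappa_1}{D}
=\frac{2\kappa_1^2}{\kappa_2D}.
\]
So \eqref{eq:ode} implies that, for some constant $c$ (possibly zero),
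\begin{equation}\label{eq:x1}
x_1^2=c\,e^\theta\,\frac{\kappa_2^2}{D}\qquad\text{on } I.
\end{equation}

Let $\mathcal M$ be the field of meromorphic functions of $\theta\in\mathbb C$.
By the identity theorem, we may identify its elements with their restrictions
to $I$. The functions $\kappa_1,\kappa_2,D,H,f_3$ are trigonometric polynomials
in $\theta$, so they lie in $\mathcal M$. By \eqref{eq:x1},
$x_1^2\in\mathcal M$. The coefficient of $x_2^2$ in \eqref{eq:constraint} is
positive on $I$, so $x_2^2\in\mathcal M$ as well. Therefore
\[
|X|^2=x_1^2+x_2^2+(\lambda-H)^2
\]
agrees on $I$ with a meromorphic function $\Phi$ on $\mathbb C$. By
\eqref{eq:cot} and the identity theorem, $\Phi'(\theta)=2\cot\theta-2$ on
$\mathbb C$. The right-hand side has residue $2$ at $\theta=0$, whereas every
residue of the derivative of a meromorphic function is zero. This is a
contradiction.
\end{proof}

\begin{remark}
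Only explicit functions of $\theta$ are continued beyond $I$. The proof does
not continue the surface, and it does not require a point of $M$ at which
$\theta=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:H}, both $H$ and $S$ are constant. Hence the principal
curvatures are constant, and \eqref{eq:dH} gives $\kappa_1x_1=\kappa_2x_2=0$ in
any frame that diagonalizes $h_{ij}$. Let $m$ be the number of nonzero
principal curvatures.

If $m=0$, then $N$ is constant and $X(M)$ lies in the plane
$\langle X,N\rangle=\lambda$.

If $m=1$, say $\kappa_1\ne0=\kappa_2$, then $x_1=0$. By \eqref{eq:principal}
and the Codazzi equations, all $h_{ijk}$ vanish and $\omega_{12}=0$. Thus
$de_2=0$ by \eqref{eq:frame}, and $\mathbb Re_2$ is a fixed line. By
\eqref{eq:X}, $X-x_2e_2=(\lambda-H)N$, so $X(M)$ lies in the cylinder of radius
$r=|\lambda-H|$ about this line.

If $m=2$, then $x_1=x_2=0$ and $X=(\lambda-H)N$, so $X(M)$ lies in the sphere
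of radius $r=|\lambda-H|$ about the origin.

In the last two cases $r>0$, because $X$ is an immersion. With the inner normal
(Remark \ref{rem:sign}) we have $H=m/r$ and $\langle X,N\rangle=-r$. So
\eqref{eq:def} reads $r^2+\lambda r-m=0$, and
\[
r=\frac{-\lambda+\sqrt{\lambda^2+4m}}{2},\qquad
S=\frac m{r^2}=\frac{2m+\lambda^2+\lambda\sqrt{\lambda^2+4m}}{2m}.
\]
In all cases $X$ is a local isometry into the plane, cylinder or sphere just
found, so its image is open there. Finally, a local isometry from a complete
manifold to a connected one is a surjective Riemannian covering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer,
\emph{The normalized curve shortening flow and homothetic solutions},
J. Differential Geom. \textbf{23} (1986), 175--196.

\bibitem{CO} Q.-M. Cheng and S. Ogata,
\emph{$2$-dimensional complete self-shrinkers in $\mathbb R^3$},
Math. Z. \textbf{284} (2016), 537--542.

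\bibitem{COW} Q.-M. Cheng, S. Ogata and G. Wei,
\emph{Rigidity theorems of $\lambda$-hypersurfaces},
Comm. Anal. Geom. \textbf{24} (2016), 45--58.

\bibitem{CP} Q.-M. Cheng and Y. Peng,
\emph{Complete self-shrinkers of the mean curvature flow},
Calc. Var. Partial Differential Equations \textbf{52} (2015), 497--506.

\bibitem{CW1} Q.-M. Cheng and G. Wei,
\emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean
curvature flow},
Calc. Var. Partial Differential Equations \textbf{57} (2018), Art. 32.

\bibitem{CW2} Q.-M. Cheng and G. Wei,
\emph{Complete $\lambda$-surfaces in $\mathbb R^3$}, arXiv:1807.06760.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II,
\emph{Generic mean curvature flow I; generic singularities},
Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem{DX} Q. Ding and Y. L. Xin,
\emph{The rigidity theorems of self-shrinkers},
Trans. Amer. Math. Soc. \textbf{366} (2014), 5067--5085.

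\bibitem{FY} Y. Fu and D. Yang,
\emph{Complete self-shrinkers with constant norm of the second fundamental form
in $\mathbb R^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao,
\emph{Rigidity of three-dimensional self-shrinkers with constant norm of the
second fundamental form}, arXiv:2610.18947.

\bibitem{G1} Q. Guang,
\emph{Self-shrinkers with second fundamental form of constant length},
arXiv:1405.4230.

\bibitem{G2} Q. Guang,
\emph{Gap and rigidity theorems of $\lambda$-hypersurfaces},
Proc. Amer. Math. Soc. \textbf{146} (2018), 4459--4471.

\bibitem{H} G. Huisken,
\emph{Asymptotic behavior for singularities of the mean curvature flow},
J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{MR} M. McGonagle and J. Ross,
\emph{The hyperplane is the only stable, smooth solution to the isoperimetric
problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015), 277--296.

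\bibitem{Si} J. Simons,
\emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
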